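\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\cM}{\mathcal M}
\newcommand{\lm}{\lambda}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}

\title[Spectral pollution for boundary elements]{Spectral pollution and convergence of the boundary element method on polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the $L^2$-Galerkin boundary element method for the double layer operator on Lipschitz polyhedra in $\R^3$ and show that it does \emph{not} converge in general. For every polynomial degree there are a pyramid with seven faces and a quasi-uniform, shape-regular sequence of triangulations on which all Galerkin matrices for the interior Dirichlet problem are singular. On other pyramids, spurious eigenvalues fill any compact set outside the spectral disk to any given accuracy. Thus the pollution permitted by the essential numerical range is realized by ordinary boundary elements. In the opposite direction, \emph{every} Lipschitz polyhedron has a triangulation whose uniform refinements give a quasi-optimal method.
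\end{abstract}

\maketitle

\section{Introduction}

This paper is about the Galerkin boundary element method for the classical second kind equations $(\pm\frac12-D)u=g$, where $D$ is the \emph{double layer operator} on the boundary $\Gamma$ of a Lipschitz polyhedron in $\R^3$. It has been an open problem whether this method converges in $L^2(\Gamma)$ for piecewise polynomials on quasi-uniform, shape-regular triangulations. We prove that it need not, whatever the polynomial degree. We also prove that on every Lipschitz polyhedron it does converge under uniform refinement of a suitable initial triangulation.

The problem is a test case for the theory of \emph{spectral pollution}. For a bounded operator $T$, the spurious eigenvalues of projection methods lie in the essential numerical range $W_e(T)$, and every point of $W_e(T)\setminus\sigma(T)$ is spurious for some method. This is due to Pokrzywa \cite{Po} and Descloux \cite{De}, and was extended to unbounded operators by B\"ogli, Marletta and Tretter \cite[Theorems 6.1, 6.3]{BMT}. However, the polluting subspaces in these results are built from the operator itself. The theory does not tell whether the trial spaces used in computations can behave as badly.

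For the double layer operator this is the whole difficulty. On smooth surfaces $D$ is compact, and on polygons its essential norm is less than $\frac12$, so that all Galerkin methods converge, see \cite{Ch} and the survey \cite{We}. On polyhedra, the convergence results of Elschner \cite{E2} for Galerkin methods and of Rathsfeld \cite{Ra} for collocation require modifications near the vertices or additional hypotheses. Instability of \emph{collocation} on graded meshes is known for one-dimensional model equations \cite{CG}. The closest earlier work is by Chandler-Wilde and Spence \cite{CS1}. They constructed Lipschitz polyhedra for which $W_e(D)$ contains an arbitrarily large disk, and deduced that \emph{some} sequence of trial spaces fails. They left open whether standard boundary element spaces can fail, and later proposed different, coercive equations \cite{CS2}. To the best of our knowledge, neither a counterexample nor a convergence theorem on general Lipschitz polyhedra has been available for the unmodified method.

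In the first part of the paper we develop a way to decouple a vertex from the rest of the mesh. Section~\ref{s2} collects properties of $D$. In Section~\ref{s3} we surround a vertex by a fan of thin triangles of very different lengths. At any given scale, a fraction $\vartheta$ of the resulting mesh is very fine and almost all the rest is very coarse. The Galerkin method then sees $\lm-\vartheta D$ in place of $\lm-D$, and its stability is governed by the essential \emph{spectrum} of $D$ rather than by $W_e(D)$ (Theorem~\ref{cone}). In Section~\ref{s4} we show that a few triangles placed at the centre of the fan contribute only their own small Galerkin matrix (Theorem~\ref{red}).

The second part contains the main results. Section~\ref{s5} gives the convergence theorem (Theorem~\ref{pos}). Section~\ref{s6} gives the counterexample (Theorem~\ref{neg}) and shows that spurious eigenvalues can appear near any point with $|\lm|\ge\frac12$ (Theorem~\ref{poll}). The use of nearly coincident faces in Section~\ref{s6} is taken from the ``open book'' polyhedra of \cite{CS1}. The localization in Section~\ref{s3} is in the spirit of limit operator theory, see \cite{LS}. What remains open is stated in Remark~\ref{open}.

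Throughout, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to complex $L^2$-spaces with respect to surface measure, and $|E|$ is the area of $E$. For a closed subspace $W$ we write $P_W$ for the orthogonal projection and $A_W:=P_WA|_W$ for the compression of $A$. An operator is \emph{real} if it commutes with complex conjugation. The degree $p\in\N_0$ is fixed, and $\mathbb P_p$ denotes the polynomials in two variables of total degree at most $p$. Positive constants $c,C$ may change from line to line.

\section{The double layer operator on polyhedra and cones}\label{s2}

A \emph{Lipschitz polyhedron} is a bounded Lipschitz domain $\Omega\subset\R^3$ whose boundary $\Gamma$ is a finite union of flat polygons. With $\nu$ the outer unit normal,
\[
(Du)(x):=\frac1{4\pi}\int_\Gamma\frac{(x-y)\cdot\nu(y)}{|x-y|^3}\,u(y)\,\mathrm dS(y),\qquad x\in\Gamma .
\]
The interior Dirichlet problem leads to the operator $\frac12-D$. The exterior Dirichlet problem leads to $\frac12+D$, and the Neumann problems lead to the adjoints.

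\begin{definition}
Triangulations of $\Gamma$ are conforming and consist of flat triangles. A sequence $(\cT_n)$ of triangulations with maximal diameters $h_n$ is \emph{regular} if $h_n\to0$ and there is $c>0$ such that every $T\in\cT_n$ contains a disk of radius $ch_n$. Let $H_n\subset L^2(\Gamma)$ consist of the functions that belong to $\mathbb P_p$ on each $T\in\cT_n$, and put $P_n:=P_{H_n}$, $A_n:=A_{H_n}$. The sequence is \emph{stable for $A$} if there is $c>0$ with $\|A_nu\|\ge c\|u\|$ for all $u\in H_n$ and all large $n$.
\end{definition}

Thus regular means quasi-uniform and shape-regular. It implies $P_n\to I$ strongly. We use the following known result.

\begin{theorem}[\cite{Ve,EFV,E1}]\label{known}
For a Lipschitz polyhedron, $D$ is bounded in $L^2(\Gamma)$ and $\lm-D$ is Fredholm of index zero for $|\lm|\ge\frac12$. If $\Gamma$ is connected, then $\lm-D$ is invertible for $|\lm|\ge\frac12$, $\lm\ne-\frac12$.
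\end{theorem}

The case $\lm=\pm\frac12$ is due to Verchota, and that of other real $\lm$ to Escauriaza, Fabes and Verchota. The Fredholm property for non-real $\lm$ is due to Elschner, and Green's formula excludes non-real eigenvalues of $D^*$.

After subdividing the polygons, we may assume that the \emph{faces} of $\Gamma$ form a triangulation. If a vertex is placed at the origin, then near it $\Gamma$ coincides with an infinite cone $\cC$ whose faces are planar sectors. Let $D_\cC$ be the double layer operator on $\cC$. It commutes with the unitary dilations $(U_su)(x):=s^{-1}u(x/s)$, $s>0$.

\begin{lemma}\label{split}
There are $q<\frac12$ and decompositions $D=N+R$, $D_\cC=N_\cC+R_\cC$ into bounded operators with $\|N\|,\|N_\cC\|\le q$ and the following properties. The kernel $R(x,y)$ is bounded for $y$ outside any neighbourhood of the vertices, and $|R_\cC(x,y)|\le C(|x|+|y|)^{-2}$.
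\end{lemma}

\begin{proof}
Cut each face into three triangles by joining its centroid to its vertices. For an edge $e$, let $\chi_e$ be the indicator function of the two such triangles containing $e$. Put $N:=\sum_e\chi_eD\chi_e$, and define $N_\cC$ by means of the corresponding sectors.

The kernel of $D$ vanishes for $x,y$ in the same face. Let $x,y$ lie in the two different faces at $e$, at distances $s,t$ from the line through $e$, and let $\alpha\in(0,2\pi)$ be the dihedral angle. Integrating the modulus of the kernel in the direction of $e$ gives
\[
k(s,t)=\frac1{2\pi}\,\frac{s|\sin\alpha|}{s^2-2st\cos\alpha+t^2}.
\]
Young's inequality and the Schur test with $t^{-1/2}$ yield
\[
\|\chi_eD\chi_e\|\le\int_0^\infty k(1,t)t^{-1/2}\,\mathrm dt=\tfrac12|\cos(\alpha/2)|<\tfrac12 ,
\]
and the same bound holds on $\cC$. Two of the small triangles that belong to different faces and to different edges meet at most in a vertex of $\Gamma$. This gives both kernel bounds. The Schur test with $|y|^{-1}$ shows that $R_\cC$ is bounded.
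\end{proof}

\begin{lemma}\label{dil}
There is $C$ such that $\|(\lm-\vartheta D_\cC)^{-1}\|\le C$ for all $|\lm|\ge\frac12$ and $\vartheta\in[0,1]$.
\end{lemma}

\begin{proof}
Let $|\mu|\ge\frac12$. By Theorem~\ref{known}, $\|u\|\le C\|(\mu-D)u\|+\|Lu\|$ with a compact operator $L$. Insert $u=U_sf$, where $f\in L^2(\cC)$ has bounded support, and let $s\to0$. Then $u\to0$ weakly in $L^2$ and in the norm of $L^1$. Moreover, $Du=D_\cC u$ in a fixed ball about the vertex, and $Du=O(\|u\|_{L^1})$ outside it. Hence $\|f\|\le C\|(\mu-D_\cC)f\|$. The same argument applies to the adjoints, so $\mu-D_\cC$ is invertible. Consequently $\mu(\mu-D_\cC)^{-1}$ is bounded on $|\mu|\ge\frac12$. Now take $\mu=\lm/\vartheta$; the case $\vartheta=0$ is trivial.
\end{proof}

\section{Screened triangulations of a cone}\label{s3}

\begin{definition}\label{screen}
Let $m\in\N$. Divide each face of $\cC$ into $2m^2$ sectors of equal angle by rays numbered $j=0,\dots,2m^2$. Let $a_j$ be the point on the $j$-th ray with
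\[
|a_j|=r_j:=2^{\,m+\dist(j,\,2m\Z)}.
\]
Let $\Sigma_j$ be the sector between the rays $j-1$ and $j$, and let $\Delta_j$ be the triangle with vertices $0,a_{j-1},a_j$. Tile $\Sigma_j$ by the copies of $\Delta_j$ in the triangular lattice generated by $a_{j-1}$ and $a_j$. We call the result the \emph{screened triangulation} $\cM_m$ of $\cC$.
\end{definition}

The triangulation $\cM_m$ is conforming, because its vertices on the $j$-th ray are the multiples of $a_j$, and $r_0=r_{2m^2}=2^m$ on every face. Since $r_{j-1}/r_j\in\{\frac12,2\}$, the elements in $\Sigma_j$ have diameter at most $3r_j$, and
\begin{equation}\label{apex}
\Sigma_j\cap\{|x|\le r_j/4\}\subset\Delta_j\subset\{|x|\le2r_j\}.
\end{equation}

\begin{definition}
A \emph{patch} is a finite, possibly empty, family of closed triangles $T_k$ with a vertex at $0$, such that the sets $T_k\setminus\{0\}$ lie in the interiors of distinct faces of $\cC$. For $\ell=(\ell_k)$ with all $\ell_k\in[1,2]$, let $W(\ell)\subset L^2(\cC)$ consist of the functions that belong to $\mathbb P_p$ on each $\ell_kT_k$ and vanish elsewhere.
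\end{definition}

For large $m$ we insert a patch into $\cM_m$ as follows. Move the two sides of $T_k$ through $0$ to the nearest rays, say $i<i'$, keeping the line of the third side. Call the new triangle $T_k^m$ and its non-zero vertices $b_i,b_{i'}$. For $i<j<i'$ let $b_j$ be the point where the $j$-th ray meets a circular arc from $b_i$ to $b_{i'}$ outside $T_k^m$. We take the arc so flat that the convex polygon $b_i\dots b_{i'}$, called the \emph{cap}, has area at most $1/m$. Multiply all $b_j$ by $\ell_k$. Then replace $\Delta_i,\dots,\Delta_{i'+1}$ by
\begin{itemize}
\item the \emph{patch element} $\ell_kT_k^m$;
\item the triangles into which the diagonals from $b_i$ cut the cap;
\item the two parts of each quadrilateral $b_{j-1}b_ja_ja_{j-1}$, $i<j\le i'$, cut along $[b_{j-1},a_j]$;
\item the two parts of $\Delta_i$ cut along $[b_i,a_{i-1}]$, and of $\Delta_{i'+1}$ cut along $[b_{i'},a_{i'+1}]$.
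\end{itemize}
This gives a conforming triangulation $\cM_m(\ell)$ that depends continuously on $\ell$. Every element of the last two kinds lies in some $\Delta_j$ and has $a_{j-1}$ or $a_j$ as a vertex.

The space of piecewise polynomials in $L^2(\cC)$ on $\cM_m(\ell)$ is an orthogonal sum $W_m(\ell)\oplus V_m(\ell)$, where $W_m(\ell)$ belongs to the patch elements and $V_m(\ell)$ to all others. Let $Q_m=Q_m(\ell)$ be the orthogonal projection onto $V_m(\ell)$. The next theorem is the key estimate of the paper.

\begin{theorem}\label{cone}
For every patch there are $c_0>0$ and $m_0\in\N$ such that
\[
\|Q_m(\lm-D_\cC)u\|\ge c_0\|u\|,\qquad u\in V_m(\ell),
\]
for all $m\ge m_0$, all $\ell$ and all $|\lm|\ge\frac12$.
\end{theorem}

The proof rests on two lemmas. Both use two elementary estimates, valid for triangles $T$ of arbitrary shape in a face of $\cC$. With $\rho_T:=\max_{x\in T}|x|$,
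\begin{equation}\label{tri}
\big|\{x\in T:|x|\le s\rho_T\}\big|\le8s|T|\quad(s>0),\qquad
\sup_T|f|^2\le\frac{C}{|T|}\int_T|f|^2\quad(f\in\mathbb P_p).
\end{equation}
The second estimate follows from affine invariance. For the first, we may assume that $s\le\frac12$ and that the set is non-empty. Then $T$ has width at least $\rho_T/2$ in the direction of its farthest vertex, so the chords perpendicular to this direction have length at most $4|T|/\rho_T$. The set lies in a strip of width $2s\rho_T$ parallel to these chords.

\begin{lemma}\label{comm}
Let $0<\gamma\le\frac14$, $t\in\R$ and $w(x)=w_t(x):=\exp(-\gamma|\log|x|-t|)$. Then
\[
\|[Q_m,w]h\|+\|[D_\cC,w]h\|\le C\gamma\|wh\|,\qquad h\in L^2(\cC),
\]
where $C$ depends only on $\cC$ and $p$.
\end{lemma}

\begin{proof}
On each element $T$, let $\widetilde w$ be the constant value that $w$ takes at radius $\rho_T$. Then $\widetilde w$ commutes with $Q_m$. On $T$, both $|w/\widetilde w-1|$ and $|\widetilde w/w-1|$ are at most $\gamma\tau e^{\tau/4}$, where $\tau:=\log(\rho_T/|x|)$. By \eqref{tri}, the mean of $\tau^2e^{\tau/2}$ over $T$ is bounded by an absolute constant, and therefore
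\[
\|(w-\widetilde w)f\|\le C\gamma\|\widetilde wf\|,\qquad\|(1-\widetilde w/w)f\|\le C\gamma\|f\|,\qquad f\in V_m(\ell).
\]
By duality, the second estimate gives $\|Q_m(w-\widetilde w)h\|\le C\gamma\|wh\|$. The first then gives $\|(w-\widetilde w)Q_mh\|\le C\gamma\|Q_m\widetilde wh\|\le C\gamma\|wh\|$. This bounds $[Q_m,w]h$.

Put $\mu:=\max\{|x|/|y|,|y|/|x|\}$. The kernel of $[D_\cC,w]w^{-1}$ is bounded in modulus by $\gamma|x-y|^{-2}\mu^{1/4}\log\mu$, and hence by
\[
\frac{C\gamma}{|x-y|(|x|+|y|)}\quad\text{if }\mu\le2,\qquad\frac{C\gamma\mu^{1/2}}{(|x|+|y|)^2}\quad\text{if }\mu>2.
\]
This majorant is symmetric, and its integral against $|y|^{-1}$ is at most $C\gamma|x|^{-1}$. The Schur test completes the proof.
\end{proof}

\begin{lemma}\label{lim}
Let $m\to\infty$ along any sequence, with $\ell$ and $s_m>0$ depending arbitrarily on $m$. Let $\chi_m$ be the indicator function of the union of all sectors $\Sigma_j$ with $r_j\le s_m$. Then
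\[
U_{s_m}^{-1}Q_mU_{s_m}-\chi_m\longrightarrow0\quad\text{strongly};
\]
in particular, $Q_m\to0$ strongly. A subsequence of $(\chi_m)$ converges weak$^*$ in $L^\infty(\cC)$ to a constant $\vartheta\in[0,1]$.
\end{lemma}

\begin{proof}
On each face, $\chi_m$ is a periodic function of the angle that runs through $m$ periods. Its mean is the same on all faces. This proves the last claim.

For the first claim it suffices to consider a continuous $\varphi$ supported in an annulus $\{b^{-1}\le|x|\le b\}$. Put $\varphi_m:=U_{s_m}\varphi$ and let $\Lambda>4b$. Since $\chi_m$ is dilation invariant, we have to estimate $(Q_m-\chi_m)\varphi_m$.

The caps lie in a fixed annulus and have area $O(1/m)$. If they meet $\supp\varphi_m$, then $s_m\ge c$ and $|\varphi_m|\le C$. So their elements contribute $O(m^{-1/2})$ to $Q_m\varphi_m$. Every other element that contributes lies in a single sector $\Sigma_j$, and there are three cases.

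If $r_j\le s_m/\Lambda$, then $\chi_m=1$ on $\Sigma_j$, and $\varphi_m=0$ on $\Delta_j$ by \eqref{apex}. The elements have diameter at most $3s_m/\Lambda$. Together these sectors contribute at most $C\omega(3/\Lambda)$, where $\omega$ is the modulus of continuity of $\varphi$.

If $r_j\ge\Lambda s_m$, then $\chi_m=0$ on $\Sigma_j$, and $\Sigma_j\cap\supp\varphi_m\subset\Delta_j$. The elements $T$ in question have $\rho_T\ge r_j/2\ge\Lambda s_m/2$. By \eqref{tri}, the projection of $\varphi_m|_T$ onto $\mathbb P_p$ has norm at most $C\Lambda^{-1/2}\|\varphi_m\|_{L^2(T)}$. Together these sectors contribute at most $C\Lambda^{-1/2}$.

Each value of $r_j$ is taken on a fraction at most $1/m$ of the sectors. Hence the remaining sectors contribute at most $C(m^{-1}\log\Lambda)^{1/2}$.

Now let $m\to\infty$ and then $\Lambda\to\infty$. For $s_m=1$ we have $\chi_m=0$, so $Q_m\to0$ strongly.
\end{proof}

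\begin{proof}[Proof of Theorem~\ref{cone}]
The estimate is trivial for $|\lm|\ge\|D_\cC\|+1$. If the theorem is false, then by compactness there are $|\lm|\ge\frac12$, a sequence $m\to\infty$, parameters $\ell$ depending on $m$, and unit vectors $u_m\in V_m(\ell)$ such that
\[
g_m:=Q_mBu_m,\qquad B:=\lm-D_\cC,
\]
satisfies $\|g_m\|\le\eps_m$ with $0<\eps_m\to0$. Fix $\gamma\in(0,\frac14]$. The constants below are independent of $\gamma$ and $m$.

We first localize $u_m$ to one scale. By Fubini's theorem,
\[
\int_\R\Big(\eps_m^{-2}\|w_tg_m\|^2+2\gamma\int_\cC\big|\log|x|-t\big|\,|w_tu_m|^2\Big)\mathrm dt\le\frac2\gamma=2\int_\R\|w_tu_m\|^2\,\mathrm dt .
\]
Hence for some $t=t_m$ the integrand on the left is at most $2\|w_tu_m\|^2$. Put $w:=w_{t_m}$, $s_m:=e^{t_m}$ and
\[
\psi_m:=U_{s_m}^{-1}\frac{wu_m}{\|wu_m\|},\qquad\widetilde Q_m:=U_{s_m}^{-1}Q_mU_{s_m}.
\]
We have $(I-Q_m)wu_m=[w,Q_m]u_m$ and
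\[
Q_mBwu_m=wg_m+[Q_m,w]Bu_m+Q_m[B,w]u_m .
\]
Lemma~\ref{comm}, which also gives $\|wBu_m\|\le C\|wu_m\|$, now shows that
\begin{equation}\label{loc}
\|(I-\widetilde Q_m)\psi_m\|\le C\gamma,\qquad\|\widetilde Q_mB\psi_m\|\le C\gamma+o(1),\qquad\int_\cC\big|\log|x|\big|\,|\psi_m|^2\le\frac1\gamma .
\end{equation}
Pass to a subsequence such that $\psi_m\to\psi$ weakly and $\chi_m\to\vartheta$ as in Lemma~\ref{lim}.

Next we show that $\psi$ is small. Let $\varphi\in L^2(\cC)$ be supported in a compact subset $E$ of the union of the open faces. The operator $D_\cC^*1_E$ is Hilbert--Schmidt, because its kernel vanishes within each face. So Lemma~\ref{lim} gives $D_\cC^*\widetilde Q_m\varphi\to\vartheta D_\cC^*\varphi$ in norm. Letting $m\to\infty$ in
\[
\langle\widetilde Q_mB\psi_m,\varphi\rangle=\lm\langle\widetilde Q_m\psi_m,\varphi\rangle-\langle\psi_m,D_\cC^*\widetilde Q_m\varphi\rangle
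\]
and using \eqref{loc}, we obtain $|\langle(\lm-\vartheta D_\cC)\psi,\varphi\rangle|\le C\gamma\|\varphi\|$. Such $\varphi$ are dense, so $\|\psi\|\le C\gamma$ by Lemma~\ref{dil}.

The compression of $R_\cC$ to any annulus $\{b^{-1}\le|x|\le b\}$ is compact. By the last bound in \eqref{loc}, the norm of $\psi_m$ outside this annulus tends to $0$ as $b\to\infty$, uniformly in $m$. Hence $\langle R_\cC\psi_m,\psi_m\rangle\to\langle R_\cC\psi,\psi\rangle$. The first two bounds in \eqref{loc} give $|\langle B\psi_m,\psi_m\rangle|\le C\gamma+o(1)$. Therefore
\[
\tfrac12-q\le|\langle(\lm-N_\cC)\psi_m,\psi_m\rangle|\le|\langle B\psi_m,\psi_m\rangle|+|\langle R_\cC\psi_m,\psi_m\rangle|\le C\gamma+o(1),
\]
which is a contradiction for small $\gamma$.
\end{proof}

\section{Reduction to the Galerkin matrix of a patch}\label{s4}

We now transfer the construction to $\Gamma$. Given $m$, place at each vertex $v$ the \emph{fan} of all triangles $v+\kappa\Delta_j$ of its cone. Here $\kappa=\kappa(m)>0$ is so small that the fans lie in disjoint balls in which $\Gamma$ coincides with the respective cones. The rest of each face is a simple polygon, which we triangulate without new vertices. Dividing every triangle into $n^2$ congruent ones gives the \emph{uniform refinement} $\cT_{m,n}$. On each fan it coincides with $v+(\kappa/n)\cM_m$.

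Let a patch be given at one vertex, placed at the origin. Replacing $(\kappa/n)\cM_m$ by $(\kappa/n)\cM_m(\ell)$ there gives a triangulation $\cT_{m,n}(\ell)$. It differs from $\cT_{m,n}$ only within the elements that touch this vertex. For fixed $m$, the sequence $(\cT_{m,n}(\ell))_{n\in\N}$ is regular, even if $\ell$ depends on $n$. Its space of piecewise polynomials splits as before into $W_{m,n}\oplus V_{m,n}$, and we put $Q_{m,n}:=P_{V_{m,n}}$.

In this section $K$ is a compact operator and $Z\subset\{|\lm|\ge\frac12\}$ is a compact set such that
\[
A(\lm):=\lm-D+K\quad\text{is invertible for all }\lm\in Z .
\]
We choose $m_0$ and $c_0\le\frac12-q$ so that Theorem~\ref{cone} holds at every vertex, with the empty patch at the vertices other than the origin.

\begin{prop}\label{glob}
There is $c_1>0$ with the following property. For every $m\ge m_0$ there is $n_0(m)$ such that
\[
\|Q_{m,n}A(\lm)u\|\ge c_1\|u\|,\qquad u\in V_{m,n},
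\]
for all $n\ge n_0(m)$, all $\ell$ and all $\lm\in Z$.
\end{prop}

\begin{proof}
Fix $m\ge m_0$ and write $Q:=Q_{m,n}$. Let $n\to\infty$ along a sequence, with $\ell$ depending on $n$. Let $A=A(\lm)$ with $\lm\in Z$, and let $u_n\in V_{m,n}$ be unit vectors with $u_n\to u$ weakly and $\|QAu_n\|\to\eps$. Since $Z$ is compact, it suffices to bound $\eps$ from below independently of $m$ and of these choices.

As $Q\to I$ strongly, $\|Au\|\le\eps$. Hence $z_n:=u_n-Qu$ tends weakly to $0$, and
\[
\|z_n\|\ge1-\|A^{-1}\|\eps,\qquad\limsup\|QAz_n\|\le2\eps .
\]
Choose real Lipschitz functions with $\theta_0^2+\sum_v\theta_v^2=1$, where $\theta_v$ is supported in the interior of the fan at $v$ and $\theta_0$ vanishes near the vertices. For each of these functions $\theta$ we have $\|[Q,\theta]\|=O(1/n)$. Also $[A,\theta]$ is compact, since $[D,\theta]$ has a kernel of order $|x-y|^{-1}$. So $y_n:=Q\theta z_n$ tends weakly to $0$ and
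\[
y_n=\theta z_n+o(1),\qquad QAy_n=\theta QAz_n+o(1).
\]

We claim that $\|QAy_n\|\ge c_0\|y_n\|-o(1)$. In all cases $Ky_n\to0$. For $\theta=\theta_0$ we have $Ry_n\to0$ by Lemma~\ref{split}, and the claim follows from $\|N\|\le q$. For $\theta=\theta_v$ we may regard $y_n$ as a function on the cone at $v$. On the fan, the two operators and the two meshes coincide. Outside the fan, $D_\cC y_n\to0$ in $L^2$, because the kernel is square integrable there when $y$ stays near $\supp\theta_v$. So the claim follows from Theorem~\ref{cone} by scaling.

Summing the squares over all $\theta$ gives $2\eps\ge c_0(1-\|A^{-1}\|\eps)$, which is the required bound.
\end{proof}

For $m\ge m_0$, $n\ge n_0(m)$ and $\lm\in Z$ we can therefore form the Schur complement
\[
S_{m,n}(\lm,\ell):=A_W-P_WA\,(A_V)^{-1}P_VA|_W,\qquad A=A(\lm),\quad W=W_{m,n},\quad V=V_{m,n}.
\]

\begin{theorem}\label{red}
The Galerkin matrix of $A(\lm)$ on $\cT_{m,n}(\ell)$ is singular if and only if $\det S_{m,n}(\lm,\ell)=0$. This determinant is continuous in $\ell$, holomorphic in $\lm$ near $Z$, and real if $\lm$ and $K$ are real. Moreover,
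\[
\lim_{m\to\infty}\ \limsup_{n\to\infty}\ \sup_{\lm\in Z,\ \ell}\ \big|\det S_{m,n}(\lm,\ell)-\det\big(\lm-(D_\cC)_{W(\ell)}\big)\big|=0 .
\]
\end{theorem}

\begin{proof}
Only the last claim needs an argument. Fix $m$ and let $n\to\infty$. The unit vectors in $W=W_{m,n}$ concentrate at the origin. Hence $\|KP_W\|\to0$, and the part of $DP_W$ outside the fan tends to $0$ in norm, uniformly in $\ell$. By scaling, $D_W$ is unitarily equivalent to $(D_\cC)_{W_m(\ell)}$, and
\[
\|P_VAP_W\|\le\|Q_mD_\cC P_{W_m(\ell)}\|+o(1).
\]
Now let $m\to\infty$. Then $P_{W_m(\ell)}\to P_{W(\ell)}$ in norm, uniformly in $\ell$, and the limits form a compact set of finite rank operators. By Lemma~\ref{lim}, $\|Q_mD_\cC P_{W_m(\ell)}\|\to0$ uniformly in $\ell$. Since $\|(A_V)^{-1}\|\le1/c_1$ with $c_1$ independent of $m$, the second term of $S_{m,n}$ vanishes in the limit.
\end{proof}

\section{Application I: Convergence on every Lipschitz polyhedron}\label{s5}

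With the empty patch we obtain a convergent method, however large $W_e(D)$ may be.

\begin{theorem}\label{pos}
For every Lipschitz polyhedron and every $p\in\N_0$ there is a triangulation of $\Gamma$ whose uniform refinements have the following properties.
\begin{enumerate}
\item[i)] Let $|\lm|\ge\frac12$, let $K$ be compact, and let $A=\lm-D+K$ be injective. Then the sequence is stable for $A$ and $A^*$. For all large $n$ and all $g\in L^2(\Gamma)$, the Galerkin equation $A_nu_n=P_ng$ has a unique solution, and
\[
\|u-u_n\|\le C\dist(u,H_n)\longrightarrow0,\qquad u:=A^{-1}g .
\]
\item[ii)] The sequence $(D_n)$ has no spectral pollution in $\{|\lm|\ge\frac12\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take the empty patch and the sequence $(\cT_{m_0,n})_{n\in\N}$, so that $V_{m_0,n}=H_n$. Note that $m_0$ depends only on $\Gamma$ and $p$.

i) By Theorem~\ref{known}, $A$ is invertible. Proposition~\ref{glob} gives $\|A_n^{-1}\|=\|(A_n^*)^{-1}\|\le1/c_1$ for large $n$. The error bound follows from $u_n-P_nu=A_n^{-1}P_nA(u-P_nu)$.

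ii) If $|\lm|\ge\frac12$ and $\lm\notin\sigma(D)$, then i) with $K=0$ gives $\dist(\lm,\sigma(D_n))\ge c_1$ for large $n$.
\end{proof}

\begin{rem}
The operator $K$ covers the usual rank one correction of $\frac12+D$. It also covers the combined field equations of acoustic scattering, which are compact perturbations of $\frac12\pm D$ or of their adjoints, see \cite{CS1}.
\end{rem}

\section{Application II: Divergence and spurious eigenvalues}\label{s6}

For $M\in\N$ and $0<\delta<1/M$, let $G\subset\R^2$ be the open polygon with consecutive vertices
\[
(-1,-M-3),\qquad\big(k\delta,(-1)^k\big)\quad(k=0,\dots,M),\qquad(1,-M-3),
\]
and consider the pyramid
\[
\Omega_{M,\delta}:=\{r(x_1,x_2,1):\ (x_1,x_2)\in G,\ 0<r<1\}.
\]
The point $(M\delta/2,-M-2)$ lies strictly on the inner side of the line through each edge of $G$. So $\Omega_{M,\delta}$ is star-shaped with respect to a ball, and hence a Lipschitz polyhedron with connected boundary. For $M=3$ it is a pyramid over a non-convex hexagon.

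\begin{theorem}\label{neg}
Let $p\in\N_0$ and $\Omega=\Omega_{3,\delta}$ with $\delta>0$ sufficiently small. Let $A=\frac12-D$ or, more generally, let $A=\pm\frac12-D+K$ be injective with $K$ real and compact. Then $A$ is invertible, but:
\begin{enumerate}
\item[i)] There is a regular sequence of triangulations for which every $A_n$ is singular. This sequence is not stable for any compact perturbation of $A$ or $A^*$.
\item[ii)] There are a regular sequence for which every $A_n$ is invertible and a function $g\in L^2(\Gamma)$ whose Galerkin solutions $A_n^{-1}P_ng$ are unbounded in $L^2(\Gamma)$.
\end{enumerate}
\end{theorem}

Although $\sigma(D)\subset\{|\lm|\le\frac12\}$ for all these pyramids, no part of the plane outside this disk is safe from pollution.

\begin{theorem}\label{poll}
Let $p\in\N_0$ and $\eps>0$, and let $E\subset\{|\lm|\ge\frac12\}$ be compact. Then there are a pyramid $\Omega_{M,\delta}$ and a regular sequence of triangulations of its boundary such that
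\[
\sup_{\lm\in E}\dist(\lm,\sigma(D_n))<\eps\qquad\text{for all }n.
\]
\end{theorem}

By Theorem~\ref{red}, both results are statements about finite matrices, which we compute in the limit $\delta\to0$. The cone $\cC$ at the apex of $\Omega_{M,\delta}$ contains the faces
\[
F_k:\quad x_1=\delta\big((k-\tfrac12)x_3+\tfrac12(-1)^kx_2\big),\quad|x_2|\le x_3,\qquad k=1,\dots,M.
\]
Their outer normals tend to $\sigma_k(1,0,0)$ with $\sigma_k:=(-1)^{k+1}$. We use $(x_2,x_3)$ as coordinates on each $F_k$. For $k$ in a subset $J\subset\{1,\dots,M\}$ we choose compact intervals $I_k\subset(-1,1)$ of positive length and take the patch
\[
T_k:=\{(rs,r):\ 0\le r\le1,\ s\in I_k\},\qquad k\in J .
\]
Let $\Pi_k$ be the orthogonal projection in $L^2(\R^2)$ onto the polynomials of degree at most $p$ on $\ell_kT_k$, extended by zero. We identify $W(\ell)$ with $\bigoplus_{k\in J}\operatorname{ran}\Pi_k$.

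\begin{lemma}\label{stack}
As $\delta\to0$, the operator $(D_\cC)_{W(\ell)}$ converges to the operator $D_0(\ell)$ given by
\[
(D_0(\ell)f)_j=\tfrac12\,\Pi_j\sum_{k\in J}\sgn(j-k)\,\sigma_kf_k,\qquad j\in J .
\]
The operators $D_0(\ell)$ and $-D_0(\ell)$ have the same characteristic polynomial.
\end{lemma}

\begin{proof}
Let $x$ be an interior point of $F_j$ and let $y\in F_k$, $k\ne j$. Then $(x-y)\cdot\nu(y)$ is independent of $y$, has the sign $\sigma_k\sgn(j-k)$, and tends to $0$ with $\delta$. So the double layer potential of $f_k$ at $x$ is $\frac12\sigma_k\sgn(j-k)$ times a Poisson integral of $f_k$ for a half-space. This integral is bounded by $\sup|f_k|$ and tends to $f_k(x_2,x_3)$ almost everywhere. The first claim follows by dominated convergence. Since $D_0(\ell)$ is the product of a real antisymmetric operator and $\operatorname{diag}(\sigma_k)$, its transpose is similar to $-D_0(\ell)$.
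\end{proof}

The next lemma contains the mechanism behind Theorem~\ref{neg}. If $T_1$ and $T_3$ tile $T_2$ exactly, then $D_0$ has the eigenvalue $\frac12$. A slight overlap of $T_1$ and $T_3$ pushes an eigenvalue beyond $\frac12$, and enlarging $T_2$ pulls it back.

\begin{lemma}\label{sign}
Let $J=\{1,2,3\}$, $I_1=[-\eta,\frac12]$, $I_2=[-\frac12,\frac12]$, $I_3=[-\frac12,\eta]$, and put
\[
d(\beta):=\det\big(I-2D_0(1,1+\beta,1)\big),\qquad0<\beta\le1 .
\]
There are $\eta\in(0,\frac12)$ and $\beta_0\in(0,1)$ such that $d(\beta_0)<0<d(1)$.
\end{lemma}

\begin{proof}
Put $X:=T_1\cap T_3$ and $Y:=(1+\beta)T_2\setminus T_2$, and note that $T_1\cup T_3=T_2$. Write the real elements of $W(\ell)$ as $(f_1,f_2,-f_3)$ with $f_k\in\mathbb P_p$. By Lemma~\ref{stack}, the bilinear form of $I-2D_0$ is
\begin{multline*}
\int_{T_1}(f_1-f_2)(g_1-g_2)+\int_{T_3}(f_3-f_2)(g_3-g_2)\\
+\int_Yf_2g_2-\int_Xf_2g_2+\int_X(f_1g_3-f_3g_1).
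\end{multline*}
The sign of $d(\beta)$ is that of the determinant of this form in any basis. We use the variables $(f_1-f_2,\,f_3-f_2,\,f_2)$ and the basis $x_2^i(x_3-1)^j$, $i+j\le p$, of $\mathbb P_p$. Let $G_X,G_Y$ be the Gram matrices of this basis over $X,Y$.

The first two integrals are positive definite in the first two variables, uniformly in $\eta$. The last integral is $O(\eta)$ and does not contribute to the third diagonal block. Taking a Schur complement, we see that for small $\eta$ the sign of $d(\beta)$ is that of
\begin{equation}\label{sch}
\det\big(G_Y-G_X+O(\eta^2)\big),
\end{equation}
with an error term independent of $\beta$. Since $G_X=O(\eta)$, we get $d(1)>0$ for small $\eta$.

Now let $\beta=\beta_0$ be small and put $\eta:=\beta^{2p+1/2}$. For $f=(x_3-1)^p$ we have
\[
\int_Yf^2-\int_Xf^2\le C\beta^{2p+1}-c\eta\le-\tfrac c2\eta .
\]
The other basis functions have $j\le p-1$, and $Y$ contains $[-\frac12,\frac12]\times(1,1+\beta]$. Rescaling this rectangle to a square shows that $G_Y\ge c\beta^{2p-1}$ on the hyperplane that they span. Hence $G_Y-G_X\ge\eta$ on this hyperplane. By the min-max principle, $G_Y-G_X$ has one eigenvalue $\le-\frac c2\eta$, and all its other eigenvalues are $\ge\eta$. A perturbation of order $\eta^2$ cannot change the sign of its determinant, so \eqref{sch} is negative.
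\end{proof}

\begin{proof}[Proof of Theorem~\ref{neg}]
Take the patch of Lemma~\ref{sign}, and let $\lm=\pm\frac12$ and $\ell(\beta):=(1,1+\beta,1)$. By Lemmas~\ref{stack} and~\ref{sign}, for small $\delta$ the number $\det(\lm-(D_\cC)_{W(\ell(\beta))})$ has opposite signs at $\beta=\beta_0$ and $\beta=1$. The operator $A$ is invertible by Theorem~\ref{known}. By Theorem~\ref{red} with $Z=\{\lm\}$, we can fix $m$ such that, for all large $n$, the continuous real function $\beta\mapsto\det S_{m,n}(\lm,\ell(\beta))$ also has opposite signs at $\beta_0$ and $1$. Let $\beta_n$ be a zero in between. We discard the finitely many other $n$.

i) The sequence $(\cT_{m,n}(\ell(\beta_n)))_n$ is regular, and there are unit vectors $u_n\in H_n$ with $A_nu_n=0$. Since $P_n\to I$ strongly and $A$ is injective, $u_n\to0$ weakly. Hence $(A+K')_nu_n\to0$ for every compact $K'$. A matrix and its adjoint have the same singular values, so the claim for $A^*$ follows as well.

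ii) The smallest singular value of the Galerkin operator on $\cT_{m,n}(\ell(\beta))$ is continuous in $\beta$. It vanishes at $\beta_n$ and is positive at $1$. Choose $\beta$ so that it lies in $(0,1/n)$. Then $\|A_n^{-1}P_n\|>n$, and the uniform boundedness principle provides $g$.
\end{proof}

For Theorem~\ref{poll} we need patches with prescribed eigenvalues. From now on all $\ell_k=1$.

\begin{lemma}\label{eig}
Let $\lm\ne\frac12$ and suppose that $\zeta:=(2\lm+1)/(2\lm-1)$ satisfies $|\zeta|>1$ and $\arg\zeta\in\pi\mathbb Q$. Then there is a patch for which $\pm\lm$ are eigenvalues of $D_0$. It can be placed on any sufficiently long run of consecutive faces $F_k$, with all $I_k$ in a prescribed open subinterval of $(-1,1)$.
\end{lemma}

\begin{proof}
Let $\phi\ne0$ be a polynomial in $r$ of degree at most $p$ that is orthogonal to $r,\dots,r^p$ in $L^2((0,1),r\,\mathrm dr)$. Let $\pi_k$ be the orthogonal projection in $L^2(-1,1)$ onto the span of $1_{I_k}$. On $T_k$ the space $\mathbb P_p$ is spanned by $r^js^i$ with $0\le i\le j\le p$, and the area element is $r\,\mathrm dr\,\mathrm ds$. Hence $\Pi_k(\phi\otimes f)=\phi\otimes\pi_kf$ for $f\in L^2(-1,1)$. It therefore suffices to find $f_k\in\operatorname{ran}\pi_k$, not all zero, with
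\begin{equation}\label{ev}
2\lm f_j=\pi_j\sum_k\sgn(j-k)\sigma_kf_k .
\end{equation}

Number the elements of $J$ by $1,\dots,b$ in increasing order, each keeping its sign $\sigma_j$. Put $L_j:=I+(\zeta^{\sigma_j}-1)\pi_j$, and suppose that $L_b\cdots L_1u_0=-u_0$ for some $u_0\ne0$. Define
\[
u_j:=L_ju_{j-1},\qquad f_j:=\tfrac12\sigma_j(u_j-u_{j-1})\in\operatorname{ran}\pi_j .
\]
Since $u_b=-u_0$, not all $f_j$ vanish, and the sum in \eqref{ev} equals $\frac12(u_j+u_{j-1})$. So \eqref{ev} is equivalent to $\pi_ju_j=\zeta^{\sigma_j}\pi_ju_{j-1}$, which holds by the definition of $L_j$.

It remains to arrange the eigenvalue $-1$. Choose $a\in\N$ such that $z:=\zeta^a$ is real and $z\ge6$. Then $4z^2/(z-1)^4<\frac14$, so there is $t\in(0,1)$ with $t(1-t)(z-1)^4=4z^2$. Take intervals $I''\subset I'$ whose lengths have ratio $t$, with projections $\pi'',\pi'$. Let $J$ consist of four successive groups of $a$ faces, on which $(\sigma_k,I_k)$ equals
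\[
(1,I'),\qquad(1,I''),\qquad(-1,I'),\qquad(-1,I''),
\]
respectively. With $L':=I+(z-1)\pi'$ and $L'':=I+(z-1)\pi''$, the product of the $L_j$ is $L=(L'')^{-1}(L')^{-1}L''L'$. On the invariant plane spanned by $1_{I'}$ and $1_{I''}$ we have $\det L=1$ and
\[
2-\operatorname{tr}L=\det(L-I)=\frac{\det(L''L'-L'L'')}{z^2}=\frac{(z-1)^4\,t(1-t)}{z^2}=4 .
\]
Thus $-1$ is an eigenvalue of $L$, and $\lm$ is an eigenvalue of $D_0$. By Lemma~\ref{stack}, so is $-\lm$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{poll}]
The numbers $\pm\lm$ in Lemma~\ref{eig} are dense in $\mathbb C$. Choose finitely many of them, $\lm_1,\dots,\lm_s$, with $|\lm_i|>\frac12$ and such that every point of $E$ is within $\eps/2$ of one of them. Place the corresponding patches on disjoint runs of faces and in disjoint subintervals of $(-1,1)$. For their union, $D_0$ is the direct sum of the individual operators, so all $\lm_i$ are eigenvalues of $D_0$.

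Let $Z\subset\{|\lm|>\frac12\}$ be a union of disjoint closed disks of radius less than $\eps/2$ about the $\lm_i$, such that $\det(\lm-D_0)\ne0$ on $\partial Z$. By Theorem~\ref{known}, $\lm-D$ is invertible on $Z$. Choose $\delta$ small according to Lemma~\ref{stack}, and then $m$ large according to Theorem~\ref{red} with $K=0$. For all large $n$, Rouch\'e's theorem gives a zero of $\det S_{m,n}(\cdot,\ell)$ in each disk. These zeros are eigenvalues of $D_n$ on $\cT_{m,n}(\ell)$. Discarding finitely many $n$ completes the proof.
\end{proof}

\begin{rem}\label{open}
i) In Theorem~\ref{neg} we may take $m$ so large that the uniform refinements $\cT_{m,n}$ are stable as in Theorem~\ref{pos}. A quasi-optimal method is then made singular by re-triangulating a bounded number of elements at one vertex.

ii) The constants in the regularity condition depend on $m$. They are large, and we have not estimated them. Our results do not decide whether divergence can occur under purely uniform refinement, and they do not cover continuous elements.
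\end{rem}

\end{document}
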